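\documentclass[11pt,twoside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cv}{{\tt cv}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{oldconjecture}[oldtheorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Finiteness of the Fibers of the Cone-Volume Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

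\begin{document}

\begin{abstract}
Let $S(U,\gamma)$ be the set of polytopes in $\R^n$ with prescribed outer unit
normals $U=(u_1,\ldots,u_m)$ and prescribed cone volumes $\gamma$. Baumbach,
Chen and Henk proved that for irreducible $U$ this set is finite for almost
every $\gamma$, and they conjectured that it is finite for every $\gamma$. We
settle this conjecture in all dimensions: it is true for $n=2$ and false for
every $n\geq3$. The counterexample in $\R^3$ is an explicit curve of polytopes
with eight facets, and in $\R^n$ there are fibers of dimension at least
$\lfloor n/4\rfloor$. In the plane we also determine the largest cardinality of
a finite fiber for every $m\neq5,6$. It equals
$(2^{\lfloor (m-1)/2\rfloor}-1)(2^{\lceil (m-1)/2\rceil}-1)$.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Minkowski problem of B\"or\"oczky, Lutwak, Yang and Zhang
\cite{BLYZ} is the problem of recovering a convex body from its cone-volume
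measure. Solutions exist under rather general assumptions; see
\cite{BLYZ,CLZ,Stancu,Zhu}. For bodies with centroid at the origin, Liu, Sun and
Xiong \cite{LSX} have recently shown that the solution is unique up to dilations
of direct summands. If the position of the origin is not restricted, uniqueness
fails \cite{CLZ}, and one may ask how large the set of solutions can be. The
present paper deals with this question for polytopes.

We use the notation of \cite{BCH}. Let $n\geq2$, and let $\U(n,m)$ consist of all
tuples $U=(u_1,\ldots,u_m)$ of distinct vectors in $\sph^{n-1}$ whose positive
hull $\pos U$ is $\R^n$. For $b\in\R^m_{>0}$ put
\[
P(U,b)=\{x\in\R^n:U^\intercal x\leq b\},\qquad
F_i(b)=\{x\in P(U,b):\langle u_i,x\rangle=b_i\}.
\]
The \emph{cone-volume vector} $\gamma(U,b)$ has the entries
$\frac1n b_i\vol_{n-1}(F_i(b))$, and their sum is the volume of $P(U,b)$. We
write $C_{\cv}(U)$ for the set of cone-volume vectors with positive entries. For
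$\gamma\in C_{\cv}(U)$ the fiber
\[
S(U,\gamma)=\{b\in\R^m_{>0}:\gamma(U,b)=\gamma\}
\]
is a semialgebraic set. Its semialgebraic dimension $\dim^*S(U,\gamma)$ vanishes
exactly when it is finite.

The tuple $U$ is \emph{reducible} if it lies in the union of two complementary
proper linear subspaces, and \emph{irreducible} otherwise. In the reducible case
$P(U,b)$ is a direct sum. One summand can then be stretched at the expense of
the other, so that every fiber is infinite. For irreducible $U$ the first
complete result is due to Liu, Lu, Sun and Xiong.

\begin{oldtheorem}[\cite{LLSX}]\label{thm:A}
If $U\in\U(2,4)$ is irreducible, then $|S(U,\gamma)|\leq3$ for every
$\gamma\in C_{\cv}(U)$.
\end{oldtheorem}

For arbitrary $n$ and $m$, Baumbach, Chen and Henk obtained finiteness outside
an exceptional set.

\begin{oldtheorem}[{\cite[Theorem~1.5]{BCH}}]\label{thm:B}
If $U\in\U(n,m)$ is irreducible, then $|S(U,\gamma)|<(2mn)^m m^{2mn}$ for all
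$\gamma\in C_{\cv}(U)$ outside a set of Lebesgue measure zero.
\end{oldtheorem}

For $n=2$ their proof gives the bound $2\cdot3^{m-1}$ for almost every $\gamma$,
and they showed that $\dim^*S(U,\gamma)\leq1$ for every $\gamma$
\cite[Theorem~3.3]{BCH}. They expected that no exceptional set is needed.

\begin{oldconjecture}[{\cite[Conjecture~1.1]{BCH}}]\label{conj:C}
For $U\in\U(n,m)$ and $\gamma\in C_{\cv}(U)$, the fiber $S(U,\gamma)$ is finite
if and only if $U$ is irreducible.
\end{oldconjecture}

By \cite[Proposition~1.2]{BCH}, this is equivalent to the earlier dimension
conjecture of Baumbach and Henk \cite[Conjecture~5.2]{BH}. Our first two theorems
decide Conjecture~\ref{conj:C} in every dimension. It holds in the plane.

\begin{theorem}\label{thm:plane}
If $U\in\U(2,m)$ is irreducible, then $S(U,\gamma)$ is finite for every
$\gamma\in C_{\cv}(U)$.
\end{theorem}

It fails in all other dimensions, and the fibers may even have large dimension.

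\begin{theorem}\label{thm:space}
For every $n\geq3$ there are $m\in\mathbb N$, an irreducible $U\in\U(n,m)$ and
$\gamma\in C_{\cv}(U)$ with
\[
\dim^*S(U,\gamma)\geq\max\{1,\lfloor n/4\rfloor\}.
\]
For $n=3$ one can take $m=8$, and $S(U,\gamma)$ can be unbounded.
\end{theorem}

Thus the exceptional set in Theorem~\ref{thm:B} can be removed precisely when
$n=2$. The three-dimensional example can be checked by hand; see
Section~\ref{subsec:three}.

In the plane it remains to ask how many solutions there can be. For $m\geq3$ let
$N(m)$ be the supremum of $|S(U,\gamma)|$ over all irreducible $U\in\U(2,m)$ and
all $\gamma\in C_{\cv}(U)$. The results of \cite{BCH} give $N(m)\geq3$ for
$m\geq4$. In the smooth setting, Novaga and Stancu \cite{NS} have found densities
with arbitrarily many solutions. We put
\[
\kappa_m=\bigl(2^{\lfloor (m-1)/2\rfloor}-1\bigr)
\bigl(2^{\lceil (m-1)/2\rceil}-1\bigr),
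\]
so that $\kappa_3,\kappa_4,\ldots$ is the sequence $1,3,9,21,49,105,\ldots$, and
$\kappa_m/2^{m-1}\to1$.

\begin{theorem}\label{thm:count}
For every $m\geq3$ with $m\neq5,6$ we have
\[
N(m)=\kappa_m .
\]
For $m=5,6$ we have $\kappa_m\leq N(m)\leq\kappa_m+2$. Moreover, for every
$m\geq3$ there is an irreducible $U\in\U(2,m)$ such that
$|S(U,\gamma)|\geq\kappa_m$ on a nonempty open set of vectors $\gamma$.
\end{theorem}

The case $m=4$ contains Theorem~\ref{thm:A}. We do not know the exact values of
$N(5)$ and $N(6)$.

Section~\ref{sec:prelim} fixes conventions and recalls the area form of a
polygon. Theorems~\ref{thm:plane} and~\ref{thm:count} are proved in
Section~\ref{sec:planar}. Section~\ref{sec:space}, which is independent of
Section~\ref{sec:planar}, contains the proof of Theorem~\ref{thm:space}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Schneider} for convex bodies and to \cite{BCR} for
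semialgebraic sets. We write $[m]=\{1,\ldots,m\}$, and $T^c=[m]\setminus T$ for
$T\subseteq[m]$.

It is often convenient to drop the condition $\|u_i\|=1$. Multiplying $u_i$ and
$b_i$ by the same positive number changes neither the polytope nor its cone
volumes, and it changes $S(U,\gamma)$ only by a diagonal linear map. For normals
of arbitrary length we have
\begin{equation}\label{eq:phi}
n\,\gamma_i(U,b)=b_i\varphi_i,\qquad
\varphi_i=\frac{\vol_{n-1}(F_i(b))}{\|u_i\|}.
\end{equation}
If the $k$th coordinate of $u_i$ is $\pm1$, then $\varphi_i$ is the
$(n-1)$-dimensional volume of the projection of $F_i(b)$ along the $k$th
coordinate axis.

Irreducibility will be verified by the following observation.

\begin{lemma}\label{lem:circuit}
Let $\R^n=L\oplus L'$, and let $a_1,\ldots,a_k\in L\cup L'$ be linearly
independent. If $\sum_j\lambda_ja_j\in L$ with all $\lambda_j\neq0$, then
$a_1,\ldots,a_k\in L$.
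\end{lemma}

\begin{proof}
The sum of the terms with $a_j\in L'$ lies in $L\cap L'=\{0\}$. By linear
independence there are no such terms.
\end{proof}

Now let $U\in\U(2,m)$ be ordered counterclockwise, with indices taken modulo
$m$. Let $\theta_i\in(0,\pi)$ be the angle between $u_i$ and $u_{i+1}$, and let
$J$ be the rotation by $\pi/2$. We extend $\langle\cdot,\cdot\rangle$ bilinearly
to $\C^2$. For $b\in\C^m$ define $x_i=x_i(b)\in\C^2$ by
$\langle u_i,x_i\rangle=b_i$ and $\langle u_{i+1},x_i\rangle=b_{i+1}$. Then
\begin{equation}\label{eq:edges}
b_i=\langle u_i,x_{i-1}\rangle=\langle u_i,x_i\rangle,\qquad
x_i-x_{i-1}=\ell_i\,Ju_i,\qquad \sum_{i=1}^m\ell_iu_i=0,
\end{equation}
where
\[
\ell_i=\frac{b_{i-1}}{\sin\theta_{i-1}}-(\cot\theta_{i-1}+\cot\theta_i)\,b_i
+\frac{b_{i+1}}{\sin\theta_i}.
\]
We write $\ell=Mb$. The matrix $M=M(U)$ is symmetric, its off-diagonal entries
are nonnegative, and $M_{i,i+1}>0$. We have $Mb=0$ exactly when all $x_i$
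coincide, that is, when $b=U^\intercal x$ for some $x$.

Let $K$ be a convex polygon whose outer edge normals belong to $U$, and let
$h=(h_K(u_i))_{i}$ be its support vector. Then $(Mh)_i$ is the length of the face
of $K$ in direction $u_i$, and $\langle h,Mh\rangle=2\vol_2(K)$. Conversely, if
$b$ is real and all $\ell_i$ are positive, then the $x_i$ are the vertices of a
convex $m$-gon with support vector $b$. Hence, for $\gamma\in\R^m_{>0}$,
\begin{equation}\label{eq:Z}
S(U,\gamma)=Z\cap\R^m_{>0},\qquad
Z=\{b\in\C^m:b_i(Mb)_i=2\gamma_i\text{ for }i\in[m]\}.
\end{equation}

We say that $U\in\U(2,m)$ is in \emph{general position} if it contains no pair of
antipodal vectors. Such a $U$ is irreducible. A set $T\subseteq[m]$ is called
\emph{spanning} if $\pos\{u_i:i\in T\}=\R^2$. The next lemma is classical; part
(i) underlies the hyperbolic geometry of polygons in \cite{BG}.

\begin{lemma}\label{lem:form}
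Let $U\in\U(2,m)$ be in general position and let $T\subseteq[m]$.
\begin{enumerate}
\item[(i)] $M$ has exactly one positive eigenvalue.
\item[(ii)] If $T$ is spanning, then $\langle b,Mb\rangle<0$ for all
$b\in\R^m\setminus\{0\}$ vanishing on $T$.
\item[(iii)] If $T$ is not spanning, then $\langle h,Mh\rangle>0$ for some
$h\in\R^m_{\geq0}$ vanishing on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be the support vector of an $m$-gon with normals $U$, and let
$b\in\R^m$. For small $\tau>0$ also $h+\tau b$ is such a vector. Minkowski's
inequality for the mixed area of these two polygons gives
$\langle h,Mb\rangle^2\geq\langle h,Mh\rangle\langle b,Mb\rangle$. So the form is
positive at $h$ and nonpositive on a hyperplane.

(ii) Let $h$ be the support vector of the polygon
$\{x:\langle u_i,x\rangle\leq1\text{ for }i\in T\}$. Then $Mh$ vanishes on $T^c$,
so $\langle b,Mh\rangle=0$. By (i) we get $\langle b,Mb\rangle\leq0$, with
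equality only if $Mb=0$. In that case $b=U^\intercal x$, and $b=0$ since $T$ is
spanning.

(iii) By general position, the vectors $u_i$, $i\in T$, lie in an open
half-plane. Hence the polygon given by $\langle u_i,x\rangle\leq0$ for $i\in T$
and $\langle u_i,x\rangle\leq1$ for $i\in T^c$ has positive area. It contains the
origin, and its support vector has the required properties.
\end{proof}

Finally, we need two standard facts about $m$ polynomial equations in $m$ complex
unknowns; see \cite[Chapter~5]{GH}. First, every neighbourhood of an isolated
solution contains a solution of each sufficiently small perturbation of the
system. Second, if the equations are quadratic and their leading forms have no
common zero other than $0$, then there are at most $2^m$ solutions (B\'ezout's
theorem).

\section{Planar case}\label{sec:planar}

\subsection{Finiteness of the solution set}

As in the proof of \cite[Theorem~3.3]{BCH}, we pass to complex solutions. We
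prove the following stronger form of Theorem~\ref{thm:plane}.

\begin{proposition}\label{prop:isolated}
Let $U\in\U(2,m)$ be irreducible and $\gamma\in\R^m_{>0}$. Then every real point
of the set $Z$ in \eqref{eq:Z} is an isolated point of $Z$.
\end{proposition}

The idea is to classify the zeros and poles of the functions $b_i$ along a curve
in $Z$ and then to count them. This is in the spirit of singularity confinement
for discrete integrable systems \cite{GRP} and of Halburd's counting method
\cite{Halburd}, although no result of these papers is used.

Suppose that $C\subseteq Z$ is an irreducible algebraic curve, and let $X$ be the
compact Riemann surface obtained by normalizing its projective closure. Then
$b_i$, $\ell_i$ and the coordinates of $x_i$ are meromorphic functions on $X$,
and $b_i\ell_i=2\gamma_i$. For $P\in X$ let $w_i(P)$ be the order of the pole of
$b_i$ at $P$, zeros being counted as poles of negative order. Then $\ell_i$ has a
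pole of order $-w_i(P)$. The set
\[
X_\infty=\{P\in X:w_i(P)\neq0\text{ for some }i\}
\]
is finite, and it is nonempty because some $b_i$ is not constant. We write
$(k,l)$ for the cyclic interval of indices $k+1,\ldots,l-1$.

\begin{lemma}\label{lem:poles}
For every $P\in X_\infty$ there are indices $k,l$ with $u_l=-u_k$ and integers
$D>0$ and $0\leq D'\leq D$ such that
\[
w_i(P)=\begin{cases}
-D,& i=k,l,\\
D,& i\in(k,l),\\
D',& i\in(l,k).
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate vanishing at $P$, and let $D$ be the largest pole
order at $P$ of a coordinate of $x_1,\ldots,x_m$. Some $b_i$ or $\ell_i$ has a
pole at $P$, so $D>0$ by \eqref{eq:edges}. Put $y_i=\lim_{t\to0}t^Dx_i$. If
$y_{i-1}\neq y_i$, then $\ell_i$ has a pole of order $D$. Hence
\begin{equation}\label{eq:jump}
y_{i-1}\neq y_i\quad\Longrightarrow\quad w_i(P)=-D\ \text{ and }\
\langle u_i,y_{i-1}\rangle=\langle u_i,y_i\rangle=0 .
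\end{equation}
The $y_i$ are not all equal. Indeed, if they had a common value $y$, then
$y\neq0$, and the last identity in \eqref{eq:edges} would give
\[
0=\lim_{t\to0}t^{-D}\sum_{i=1}^m\ell_i\langle u_i,y\rangle
=\lim_{t\to0}\sum_{\langle u_i,y\rangle\neq0}
\frac{2\gamma_i\langle u_i,y\rangle}{t^Db_i}
=\sum_{\langle u_i,y\rangle\neq0}2\gamma_i>0 .
\]
So there is a maximal cyclic run $y_k=\dots=y_{l-1}=y$ with $y\neq0$ and
$k\neq l$. By \eqref{eq:jump}, $w_k(P)=w_l(P)=-D$, and both $u_k$ and $u_l$ are
orthogonal to $y$. Thus $u_l=-u_k$. For $i\in(k,l)$ the vector $u_i$ is not
parallel to $u_k$, so $\langle u_i,y\rangle\neq0$ and $w_i(P)=D$.

Consider the remaining vertices $x_l,\ldots,x_{k-1}$. If none of them has a pole
at $P$, then neither $b_i$ nor $\ell_i$ has a pole for $i\in(l,k)$, and the
assertion holds with $D'=0$. Otherwise let $D'\in(0,D]$ be their largest pole
order, and put $y_i'=\lim_{t\to0}t^{D'}x_i$ for these vertices. Choose a maximal
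run $y'_e=\dots=y'_{f-1}=y'\neq0$ in the list $y'_l,\ldots,y'_{k-1}$. Then
$\langle u_e,y'\rangle=0$. For $e\neq l$ this follows as in \eqref{eq:jump}, and
for $e=l$ it holds because $b_l$ vanishes at $P$. In the same way
$\langle u_f,y'\rangle=0$. Hence $u_f=-u_e$. Both vectors lie on the closed
half-circle from $u_l$ to $u_k$, so $e=l$ and $f=k$. As before, $w_i(P)=D'$ for
all $i\in(l,k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
If a real point of $Z$ is not isolated, then it lies on an irreducible curve
$C\subseteq Z$, to which we apply the above. A nonzero meromorphic function on
$X$ has as many zeros as poles, so
\begin{equation}\label{eq:balance}
\sum_{P\in X_\infty}w_i(P)=0,\qquad i\in[m].
\end{equation}
Call $u_i$ \emph{paired} if $-u_i\in U$. If $u_i$ is not paired, then $w_i\geq0$
by Lemma~\ref{lem:poles}, and hence $w_i\equiv0$.

Let $\rho\geq1$ be the number of antipodal pairs in $U$. Each of the two
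intervals $(k,l)$ and $(l,k)$ in Lemma~\ref{lem:poles} contains $\rho-1$ paired
normals. Therefore
\[
\sum_{i=1}^m w_i(P)=(\rho-1)(D+D')-2D,\qquad P\in X_\infty ,
\]
where $D$ and $D'$ depend on $P$. By \eqref{eq:balance} these numbers add up to
zero. They are all negative if $\rho=1$ and all positive if $\rho\geq4$, so these
cases are impossible. If $\rho=2$, they equal $D'-D\leq0$, and so $D'=D$ at every
$P\in X_\infty$. Then no $w_i$ vanishes identically, and all normals are paired.
Thus $U$ consists of two antipodal pairs, contrary to its irreducibility.

It follows that $\rho=3$. Now the numbers equal $2D'\geq0$, and so $D'=0$ at
every $P\in X_\infty$. Denote the paired normals by $v_j$, $j\in\mathbb Z/6$, in
counterclockwise order. Let $n_j$ be the sum of $D$ over all $P\in X_\infty$ with
$u_k=v_j$. For the normal $v_j$, equation \eqref{eq:balance} reads
$n_j+n_{j-3}=n_{j-1}+n_{j-2}$. So $n_j-n_{j-2}$ does not depend on $j$, and
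summing over $j$ shows that it is zero. Hence $n_j=n_{j+2}=n_{j+4}>0$ for some
$j$. The open half-circles starting at $v_j$, $v_{j+2}$ and $v_{j+4}$ cover
$\sph^1$. Thus every $b_i$ has a pole, all normals are paired, and $m=6$.

We may now rescale the normals so that $u_{i-1}+u_{i+1}=u_i$ for all $i$. Then
$\delta=\det(u_i,u_{i+1})>0$ does not depend on $i$, and \eqref{eq:edges} gives
$\delta\ell_i=b_{i-1}-b_i+b_{i+1}$. The equations of $Z$ become
\begin{equation}\label{eq:hexagon}
b_i(b_{i-1}-b_i+b_{i+1})=2\delta\gamma_i,\qquad i\in\mathbb Z/6 .
\end{equation}
Consider the function $\Sigma=b_0-b_1+b_2-b_3+b_4-b_5$ at a point
$P\in X_\infty$. A cyclic shift of the indices changes at most the sign of
$\Sigma$, so we may assume $k=0$. Then $b_0$ and $b_3$ vanish at $P$, $b_1$ has a
pole, and $b_4$ and $b_5$ are finite. By \eqref{eq:hexagon} with $i=1$, the
function $b_0-b_1+b_2$ vanishes at $P$. So $\Sigma$ is finite at $P$, with
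$\Sigma(P)=b_4(P)-b_5(P)$. Adding the equations \eqref{eq:hexagon} for $i=4$ and
$i=5$ yields
\[
\Sigma(P)^2=-2\delta(\gamma_4+\gamma_5)<0 .
\]
Thus $\Sigma$ has no pole on $X$. It is therefore constant, and its value is not
real. This is impossible, since $C$ contains a real point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
An algebraic set has only finitely many isolated points. So the assertion follows
from \eqref{eq:Z} and Proposition~\ref{prop:isolated}.
\end{proof}

\subsection{Upper bounds for the number of solutions}

For $U\in\U(2,m)$ in general position we set
\[
\nu(U)=\bigl|\{T\subseteq[m]:T\text{ is spanning and }T^c\text{ is not}\}\bigr| .
\]

\begin{proposition}\label{prop:upper}
Let $U\in\U(2,m)$ be irreducible and $\gamma\in C_{\cv}(U)$. Then
$|S(U,\gamma)|\leq\nu(U')$ for every $U'\in\U(2,m)$ in general position that is
sufficiently close to $U$.
\end{proposition}

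We show that many of the $2^m$ solutions allowed by B\'ezout's theorem are purely
imaginary. They are found by the variational argument for the diagonal scaling of
copositive matrices, which goes back to Marshall and Olkin \cite{MO}.

\begin{proof}
By Proposition~\ref{prop:isolated}, the points $\pm b$ with $b\in S(U,\gamma)$
are isolated in $Z$. Choose pairwise disjoint neighbourhoods of them which do not
meet $\sqrt{-1}\,\R^m$. If $U'$ is close to $U$ and $\varepsilon>0$ is small,
then each of these neighbourhoods contains a solution of
\begin{equation}\label{eq:perturbed}
-b_i(Ab)_i=2\gamma_i,\quad i\in[m],\qquad\text{where }A=\varepsilon I-M(U').
\end{equation}
Fix $U'$; the word spanning now refers to $U'$. We take $\varepsilon$ so small
that all principal minors of $A$ are nonzero, that $A$ has one negative and $m-1$
positive eigenvalues, and that $\langle h,Ah\rangle<0$ for the finitely many
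vectors $h$ provided by Lemma~\ref{lem:form}(iii).

If $b\neq0$ and $b_i(Ab)_i=0$ for all $i$, then the principal submatrix of $A$
indexed by the support of $b$ is singular, which we have excluded. Hence
\eqref{eq:perturbed} has at most $2^m$ solutions. It suffices to show that at
least $2^m-2\nu(U')$ of them are purely imaginary.

There are exactly $2^m-2\nu(U')$ sets $T$ such that $T$ and $T^c$ are both
spanning or both not spanning. For each of them we find a solution of
\begin{equation}\label{eq:imag}
\beta_i(A\beta)_i=2\gamma_i,\qquad i\in[m],
\end{equation}
in the open orthant $O_T\subset\R^m$ of vectors that are positive on $T$ and
negative on $T^c$. Then $\sqrt{-1}\,\beta$ solves \eqref{eq:perturbed}.

Suppose first that both sets are spanning. Write $\beta\in\overline{O_T}$ as
$\beta^+-\beta^-$, where $\beta^+,\beta^-\geq0$ are supported on $T$ and $T^c$,
respectively. The off-diagonal entries of $A$ are nonpositive, so
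$\langle\beta^+,A\beta^-\rangle\leq0$. Together with Lemma~\ref{lem:form}(ii)
this gives $\langle\beta,A\beta\rangle\geq\varepsilon\|\beta\|^2$. Hence
\[
\sum_{i=1}^m2\gamma_i\log|\beta_i|-\tfrac12\langle\beta,A\beta\rangle
\]
attains its maximum on $O_T$, and every maximum point solves \eqref{eq:imag}.

Suppose next that neither set is spanning. There are $h,h'\geq0$, supported on
$T$ and $T^c$, respectively, with $\langle h,Ah\rangle<0$ and
$\langle h',Ah'\rangle<0$. Since also $\langle h,Ah'\rangle\leq0$, every convex
combination $g$ of $h$ and $h'$ satisfies $\langle g,Ag\rangle<0$. Let
$\eta\in\overline{O_T}\setminus\{0\}$. Then
$\langle\eta,h\rangle\geq0\geq\langle\eta,h'\rangle$, so we can choose $g$ with
$\langle\eta,g\rangle=0$. This says that $A^{-1}\eta$ is $A$-orthogonal to $g$.
By the signature of $A$ we obtain $\langle\eta,A^{-1}\eta\rangle>0$. The previous
maximization, with $A^{-1}$ in place of $A$, now gives $\eta\in O_T$ with
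$\eta_i(A^{-1}\eta)_i=2\gamma_i$ for all $i$. The vector $\beta=A^{-1}\eta$ lies
in $O_T$ and solves \eqref{eq:imag}.
\end{proof}

To estimate $\nu(U)$ we use the standard form of a planar Gale diagram
\cite[Section~6.3]{Gruenbaum}. Let $U$ be in general position. Around the circle,
the set $U\cup(-U)$ falls into maximal runs of vectors from $U$, which we call
\emph{blocks}, alternating with runs of vectors from $-U$. The antipodal map
interchanges the two kinds of runs, so the number of blocks is odd, say $g=2s+1$.
Since $\pos U=\R^2$, we have $g\geq3$. Denote the blocks by $B_j$,
$j\in\mathbb Z/g$, in cyclic order, and put $c_j=|B_j|$. A set of normals fails
to be spanning if and only if it is contained in $s+1$ consecutive blocks.

\begin{lemma}\label{lem:nu}
Let $U\in\U(2,m)$ be in general position. Then $\nu(U)\leq\kappa_m$ if
$m\neq5,6$, and $\nu(U)\leq\kappa_m+2$ if $m=5,6$.
\end{lemma}

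\begin{proof}
If $g=3$, a set is spanning exactly when it meets all three blocks. If in
addition one block is a singleton, say $c_0=1$, then
$\nu(U)=(2^{c_1}-1)(2^{c_2}-1)\leq\kappa_m$. This covers $m\leq4$, and we exclude
this case from now on.

Let $e_0$ and $e_2$ be the numbers of unordered pairs $\{T,T^c\}$ with no
spanning member and with two spanning members, respectively. Then
$\nu(U)=2^{m-1}-e_0-e_2$. We claim that
\begin{equation}\label{eq:e}
e_0\geq2m-g,\qquad e_2\geq2^{m-4}-2 .
\end{equation}

For each $j$, put the $s$ blocks after $B_j$ into one part and the $s$ blocks
before $B_j$ into the other, and distribute $B_j$ arbitrarily. Neither part is
spanning. In this way we obtain $g$ pairs which split no block, and $2^{c_j}-2$
pairs which split only $B_j$. Hence
$e_0\geq\sum_j(2^{c_j}-1)\geq\sum_j(2c_j-1)=2m-g$.

If $g=3$, then all $c_j\geq2$, and $e_2=\frac12\prod_j(2^{c_j}-2)\geq2^{m-4}$. If
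$g\geq5$, choose normals $a_1,\ldots,a_5$ from $B_0,B_1,B_s,B_{s+1},B_{s+2}$.
With indices modulo $5$, the counterclockwise angle from $a_i$ to $a_{i+2}$ is
less than $\pi$. In particular, $\{a_{i+1},a_{i+3},a_{i+4}\}$ is spanning for
every $i$. We add the other $m-5$ normals one at a time. When a normal $u$ is
added, each partition into two spanning parts extends in two ways. Moreover,
$-u$ lies in the interior of $\pos\{a_i,a_{i+2}\}$ for two values of $i$. This
gives two further such partitions, with one part equal to $\{a_i,a_{i+2},u\}$. So
each step replaces $e_2$ by at least $2e_2+2$, and \eqref{eq:e} follows.

It remains to compare $e_0+e_2$ with
\[
2^{m-1}-\kappa_m=2^{\lfloor(m-1)/2\rfloor}+2^{\lceil(m-1)/2\rceil}-1 .
\]
For $m\geq9$ this number is less than $2^{m-4}$, and \eqref{eq:e} suffices. For
$m=5,6,7,8$ it equals $7,11,15,23$. Since $g\leq m$ is odd, \eqref{eq:e} gives
$e_0+e_2\geq5,9,15,23$ in these cases, unless $m=g=7$. If $m=g=7$, identify the
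normals with $\mathbb Z/7$. The $14$ rotations of $\{0,1,4\}$ and $\{0,2,4\}$ are
spanning, and so are their complements. Hence $e_0+e_2\geq21$.
\end{proof}

\subsection{Lower bounds for the number of solutions}

The insertion argument of \cite[Theorem~3.10]{BCH} creates a small cone volume by
adding a short edge. A cone volume is also small if its edge passes close to the
origin. The next lemma uses both possibilities at every step, and this produces
exponential growth.

Let $\mathcal M_k$ be the set of real symmetric $k\times k$ matrices $A$ with
nonnegative off-diagonal entries and with $A_{i,i+1}>0$ for $i<k$. We write $A_R$
for the principal submatrix indexed by $R$. A set $R\subseteq[k-1]$ is
\emph{admissible} for $A$ if $A_R$ is negative definite (which includes the case
$R=\emptyset$) and $A_{R\cup\{k\}}$ has a positive eigenvalue. Let $\alpha(A)$ be
the number of admissible sets. A solution of a system of equations is
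\emph{nondegenerate} if the Jacobian matrix is invertible there.

\begin{lemma}\label{lem:lower}
For every finite set $\mathcal F\subset\mathcal M_k$ there is $\eta\in\R^k_{>0}$
such that, for each $A\in\mathcal F$, the system
\[
b_i(Ab)_i=\eta_i,\qquad i\in[k],
\]
has at least $\alpha(A)$ nondegenerate solutions in $\R^k_{>0}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. For $A\in\mathcal F$ let
$A'$ arise by deleting the first row and column. If $A_{11}<0$, let $A''$ be the
Schur complement
\[
A''_{ij}=A_{ij}+\frac{A_{i1}A_{1j}}{|A_{11}|},\qquad 2\leq i,j\leq k .
\]
Both matrices belong to $\mathcal M_{k-1}$. The admissible sets of $A$ not
containing $1$ are those of $A'$. Admissible sets containing $1$ exist only if
$A_{11}<0$, and by the additivity of inertia they correspond to the admissible
sets of $A''$. So $\alpha(A)=\alpha(A')+\alpha(A'')$, where the last term is
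omitted if $A_{11}\geq0$. The induction hypothesis, applied to the set of all
these matrices $A'$ and $A''$, provides $\eta_2,\ldots,\eta_k$.

First put $\eta_1=0$. A nondegenerate positive solution for $A'$ becomes a
solution for $A$ if we set $b_1=0$, and then $(Ab)_1>0$. A nondegenerate positive
solution for $A''$ becomes a solution for $A$ if we set
$b_1=\sum_{j\geq2}A_{1j}b_j/|A_{11}|>0$, and then $(Ab)_1=0$. In both cases
exactly one factor of $b_1(Ab)_1$ vanishes. So the differential of the first
equation is a nonzero multiple of this linear factor. On the kernel of the
factor, the other equations are those for $A'$ or $A''$, respectively. We have
thus found at least $\alpha(A)$ distinct nondegenerate solutions for $A$.

By the inverse function theorem they persist for small $\eta_1>0$. One factor of
$b_1(Ab)_1=\eta_1$ is positive by continuity, hence both are, and the perturbed
solutions lie in $\R^k_{>0}$. As $\mathcal F$ is finite, a single $\eta_1$ works
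for all $A\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bounds follow from Proposition~\ref{prop:upper} and Lemma~\ref{lem:nu}.

For the lower bound take three directions at mutual angles $2\pi/3$. Let $u_m$ be
the first of them, and place $\lfloor(m-1)/2\rfloor$ and $\lceil(m-1)/2\rceil$
normals close to the other two. The resulting tuple $U$, ordered
counterclockwise, is in general position and has three blocks, one of which is
$\{u_m\}$. There are $\kappa_m$ spanning sets $T$. Each of them contains $m$, and
$T\setminus\{m\}$ is not spanning. By Lemma~\ref{lem:form}(ii) and (iii), the set
$T^c$ is admissible for $M(U)\in\mathcal M_m$. Lemma~\ref{lem:lower} and
\eqref{eq:Z} now give $\gamma=\eta/2$ with at least $\kappa_m$ nondegenerate
points in $S(U,\gamma)$. These persist under small changes of $\gamma$.
\end{proof}

\section{Irreducible outer normals in $\R^n$, $n\geq3$}\label{sec:space}

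In this section the normals are not normalized.

\subsection{A curve of polytopes in $\R^3$}\label{subsec:three}

We construct a family of polytopes which depends on three parameters, while its
cone volumes depend on only two functions of them. Let
\[
r=\frac{7-\sqrt{17}}{2}=1.438\ldots
\]
The equation $r^2-7r+8=0$ can be written in either of the forms
\begin{equation}\label{eq:r}
(3-r)^2=r+1,\qquad (r-1)(6-r)=2 .
\end{equation}
Consider the normals
\[
U_0=(u_1,\ldots,u_8)=
\begin{pmatrix}
1&-1&0&0&1&-1&0&0\\
0&0&1&-1&1&-1&0&0\\
-1&-1&-1&-1&r-8&r-8&1&-1
\end{pmatrix}.
\]
Let $\Omega=\{(p,q,z)\in\R^3_{>0}:p>3z,\ q>3z\}$. For $t=(p,q,z)\in\Omega$ put
\[
c=p+q+rz,\qquad b(t)=(p,p,q,q,c,c,rz,z),\qquad Q(t)=P(U_0,b(t)).
\]
Thus $Q(t)$ is given by
\[
|x_1|\leq p+x_3,\quad |x_2|\leq q+x_3,\quad |x_1+x_2|\leq c+(8-r)x_3,\quad
-z\leq x_3\leq rz .
\]
It is a rectangular frustum with two opposite corners of its smaller base cut
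off.

\begin{proposition}\label{prop:three}
For $t\in\Omega$ put $\xi=pqz$ and $\zeta=cz^2$. The cone volumes of $Q(t)$ are
given by
\begin{align*}
3\gamma_1=3\gamma_2=3\gamma_3=3\gamma_4&=2(r+1)\,\xi, &
3\gamma_7&=4r\,\xi+4r^2\zeta,\\
3\gamma_5=3\gamma_6&=(r^2-1)\,\zeta, &
3\gamma_8&=4\xi-4\zeta .
\end{align*}
\end{proposition}

\begin{proof}
For $-z\leq s\leq rz$ put
\[
d(s)=\max\bigl\{0,\ (p+q+2s)-c-(8-r)s\bigr\}=\max\{0,\ -rz-(6-r)s\}.
\]
This function is nonincreasing, it vanishes for $s\geq0$, and $d(-z)=2(3-r)z$.
Since $p,q>3z>(4-r)z$, we have $d(s)<2\min\{p+s,q+s\}$ for all $s$. Therefore the
section of $Q(t)$ at height $x_3=s$ is the rectangle $|x_1|\leq p+s$,
$|x_2|\leq q+s$, with an isosceles right triangle of leg $d(s)$ removed at each
of the two corners $\pm(p+s,q+s)$. By \eqref{eq:r},
\begin{equation}\label{eq:cancel}
\int_{-z}^{rz}d(s)\,ds=\frac{4(3-r)^2z^2}{2(6-r)}=(r^2-1)z^2
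=\int_{-z}^{rz}2s\,ds,
\qquad d(-z)^2=4(r+1)z^2 .
\end{equation}
We compute the numbers $\varphi_i$ of \eqref{eq:phi} by projecting the facets
along coordinate axes. Using \eqref{eq:cancel}, we get
\begin{equation}\label{eq:areas}
\begin{aligned}
\varphi_1=\varphi_2&=\int_{-z}^{rz}\bigl(2(q+s)-d(s)\bigr)\,ds=2(r+1)qz,\\
\varphi_3=\varphi_4&=\int_{-z}^{rz}\bigl(2(p+s)-d(s)\bigr)\,ds=2(r+1)pz,\\
\varphi_5=\varphi_6&=\int_{-z}^{rz}d(s)\,ds=(r^2-1)z^2,\\
\varphi_7&=4(p+rz)(q+rz)=4(pq+rcz),\\
\varphi_8&=4(p-z)(q-z)-d(-z)^2=4(pq-cz).
\end{aligned}
\end{equation}
Multiplying by the entries of $b(t)$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space} for $n=3$]
The vectors $U_0$ positively span $\R^3$, because $Q(t)$ is bounded. Suppose that
$U_0\subset L\cup L'$, where $\R^3=L\oplus L'$ and $u_7\in L$. Since
$u_1+u_2=u_3+u_4=-2u_7$, Lemma~\ref{lem:circuit} shows that
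$u_1,\ldots,u_4\in L$. So $L=\R^3$, and $U_0$ is irreducible.

For $0<z\leq1/3$ let $p(z)>q(z)$ be the roots of
\[
\lambda^2-(z^{-2}-rz)\lambda+3z^{-1}=0 .
\]
They are real, distinct and positive, because $rz^3<1$ and $(1-rz^3)^2>12z^3$.
For $t(z)=(p(z),q(z),z)$ we have $c=z^{-2}$ and $pq=3/z$, that is,
\[
\xi=3,\qquad\zeta=1 .
\]
Moreover $pq=3cz$ and $c>p,q$, so $t(z)\in\Omega$. By
Proposition~\ref{prop:three}, all polytopes $Q(t(z))$ have the same cone-volume
vector $\gamma$, and its entries are positive. The points $b(t(z))$ form a curve
in $S(U_0,\gamma)$, and this curve is unbounded as $z\to0$.
\end{proof}

\subsection{Higher dimensions}

Products of the polytopes $Q(t)$ have reducible normals. We obtain irreducible
ones by letting the factors vary linearly over a cross-polytope.

By Proposition~\ref{prop:three}, the volume of $Q(t)$ is
\[
v(t)=4(r+1)\xi+2(r^2-1)\zeta .
\]
This function and the functions $\varphi_i(t)$ in \eqref{eq:areas} are affine in
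the variable $p$. With $e=(1,0,0)$ and $\sigma=(1,1,0,0,1,1,0,0)$ we also have
\[
b(t+\tau e)=b(t)+\tau\sigma .
\]
The derivative $\partial v/\partial p$ is positive and homogeneous of degree $2$,
whereas $v$ is homogeneous of degree $3$. So each point $t(z)$ with
$1/4\leq z\leq1/3$ has a unique positive multiple at which
$v=\partial v/\partial p$. These multiples are distinct, since $\zeta=1$ at all
points $t(z)$. They form a compact semialgebraic arc $\Gamma\subset\Omega$ with
\begin{equation}\label{eq:Gamma}
\xi=3\zeta\quad\text{and}\quad v(t+\tau e)=(1+\tau)\,v(t)\qquad\text{for }
t\in\Gamma .
\end{equation}
Fix $w>0$ such that $t+\tau e\in\Omega$ whenever $t\in\Gamma$ and
$|\tau|\leq w$.

\begin{proof}[Proof of Theorem~\ref{thm:space} for $n\geq4$]
Put $k=\lfloor n/4\rfloor$ and $d=n-3k\geq k$. We write the points of $\R^n$ as
$(x^1,\ldots,x^k,y)$ with $x^j\in\R^3$ and $y\in\R^d$. Let
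$G=\{y\in\R^d:\|y\|_1\leq w\}$. For $t_1,\ldots,t_k\in\Gamma$ define
\[
R=\bigl\{(x^1,\ldots,x^k,y):y\in G,\ x^j\in Q(t_j+y_je)\text{ for }j\in[k]\bigr\}.
\]
This is the polytope given by the inequalities
\[
\langle u_i,x^j\rangle-\sigma_iy_j\leq b_i(t_j)\quad(i\in[8],\ j\in[k]),\qquad
\langle\epsilon,y\rangle\leq w\quad(\epsilon\in\{\pm1\}^d).
\]
We denote the corresponding normals by $u_i^j$ and $\epsilon$. They form a tuple
$U$ of $m=8k+2^d$ vectors which does not depend on $t_1,\ldots,t_k$.

\emph{The cone volumes.} The set $G$ is invariant under sign changes of the
coordinates. So the mean value over $G$ of a polynomial which is affine in each
variable separately is its value at $0$. By Fubini's theorem,
\[
\vol(R)=\int_G\prod_{j=1}^kv(t_j+y_je)\,dy=\vol_d(G)\prod_{j=1}^kv(t_j).
\]
To compute the cone volume $\gamma_i^j$ belonging to $u_i^j$, we project its
facet along a coordinate of $x^j$ in which $u_i$ has the entry $\pm1$. This gives
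\[
n\gamma_i^j=b_i(t_j)\int_G\varphi_i(t_j+y_je)\prod_{l\neq j}v(t_l+y_le)\,dy
=\frac{b_i(t_j)\varphi_i(t_j)}{v(t_j)}\,\vol(R).
\]
By Proposition~\ref{prop:three}, the last quotient depends only on the ratio
$\xi/\zeta$, which equals $3$ on $\Gamma$. Next let $G_\epsilon$ be the facet of
$G$ with normal $\epsilon$. By \eqref{eq:Gamma}, the cone volume
$\gamma_\epsilon$ belonging to $\epsilon$ satisfies
\[
n\gamma_\epsilon=\frac{w}{\sqrt d}\int_{G_\epsilon}\prod_{j=1}^kv(t_j+y_je)\,dy
=\frac{w\vol(R)}{\sqrt d\,\vol_d(G)}\int_{G_\epsilon}\prod_{j=1}^k(1+y_j)\,dy ,
\]
where we integrate with respect to $(d-1)$-dimensional Hausdorff measure.

Hence the cone-volume vector $\gamma\in\R^m_{>0}$ of $\vol(R)^{-1/n}R$ is the
same for all $t_1,\ldots,t_k\in\Gamma$. We obtain a semialgebraic map
\[
\Gamma^k\longrightarrow S(U,\gamma),\qquad
(t_1,\ldots,t_k)\longmapsto
\vol(R)^{-1/n}\bigl(b(t_1),\ldots,b(t_k),w,\ldots,w\bigr).
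\]
It is injective, because the last coordinate determines the scaling factor.
Therefore $\dim^*S(U,\gamma)\geq k$.

\emph{Irreducibility.} Suppose that $U\subset L\cup L'$ with $\R^n=L\oplus L'$.
Let $f_1,\ldots,f_d$ be the standard basis of the $y$-space. For every $j$ we
have
\[
-2u_7^j=u_3^j+u_4^j,\qquad
u_5^j=u_1^j+u_3^j+(r-6)u_7^j,\qquad
u_6^j=u_2^j+u_4^j+(r-6)u_7^j ,
\]
and on each right-hand side the vectors are linearly independent. By
Lemma~\ref{lem:circuit}, all of $u_1^j,\ldots,u_7^j$ lie in the same summand.
Since $u_1^j+u_2^j+2u_7^j=-2f_j$, this summand contains $f_j$ and the whole
$x^j$-space.

We may assume $f_1\in L$. If $d=1$, then the $y$-space lies in $L$. If $d\geq2$,
let $\epsilon'$ arise from $\epsilon\in\{\pm1\}^d$ by changing the first sign.
Then $\epsilon$ and $\epsilon'$ are linearly independent, and
$\epsilon-\epsilon'=\pm2f_1$. By Lemma~\ref{lem:circuit} we get $\epsilon\in L$,
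so again the $y$-space lies in $L$. In particular, $f_j\in L$ for every $j$, and
hence every $x^j$-space lies in $L$. Thus $L=\R^n$, and $U$ is irreducible.
\end{proof}

\begin{remark}
The normals used in this section are not in general position, that is, some $n$
of them are linearly dependent. Our arguments do not decide whether all fibers
are finite when $n\geq3$ and any $n$ vectors of $U$ are linearly independent.
\end{remark}

\end{document}
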